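\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\fh}{\mathfrak h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Fast Rotation Limit of the Compressible Primitive Equations: Global Strong Solutions for Large Data at Any Mach Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional viscous compressible primitive equations above a no-slip ground are globally well-posed for large data, provided the rotation is fast enough. Gravity, any increasing pressure law and any Mach number are allowed. Neither the velocity nor the oscillation of the density is assumed to be small. The solutions are described uniformly for all time: as the Coriolis parameter $f$ tends to infinity, the velocity becomes a damped inertial oscillation, and the density follows a nonlinear diffusion equation on the time scale $f^{3/2}$.
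\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The compressible primitive equations}

The compressible primitive equations describe a thin layer of gas in hydrostatic balance, and they are the basic model for the large-scale motion of the atmosphere \cite{LTW,ENS}. Let $\Omega=\T^2\times(0,1)$, with points $(x,z)$. Denote by $\rho>0$ the density, by $v\in\mathbb R^2$ the horizontal velocity and by $w$ the vertical velocity. With rotation and gravity the system is
\begin{equation}\label{CPE}\tag{CPE}
\begin{cases}
\dt\rho+\dv(\rho v)+\dz(\rho w)=0,\\
\rho(\dt v+v\cdot\nabla v+w\dz v+fv^\perp)+\varepsilon^{-2}\nabla P(\rho)=\cL v,\\
\varepsilon^{-2}\dz P(\rho)=-g\rho .
\end{cases}
\end{equation}
Throughout, $\nabla,\dv,\Delta$ act in $x$ only, and
\[
\cL=\cL_h+\partial_{zz},\qquad \cL_h=\mu\Delta+\lambda\nabla\dv .
\]
We identify $\mathbb R^2$ with $\mathbb C$, so that $v^\perp=iv$. The Mach number $\varepsilon>0$, the gravity $g\ge0$, the viscosities $\mu>0$, $\lambda\ge0$ and the pressure law $P\in C^\infty(0,\infty)$, $P'>0$, are arbitrary and fixed. The Coriolis parameter $f$ is taken positive; a reflection in $x$ changes its sign. The ground is no-slip and the top is stress-free:
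\begin{equation}\label{BC}\tag{BC}
v|_{z=0}=0,\qquad \dz v|_{z=1}=0,\qquad w|_{z=0,1}=0 .
\end{equation}

Cao and Titi \cite{CT} proved that the incompressible primitive equations have global strong solutions for large data. Much less is known for \eqref{CPE}. Local strong solutions were constructed by Liu and Titi \cite{LTloc}, and by Hieber, Iida, Roy and Z\"ochling \cite{HIRZ}. The latter authors also obtained global solutions near equilibrium, for $P=\rho$ with gravity and for general pressure laws without gravity; see \cite{Z} for the heat-conducting system. Global solutions with large velocity were found by Liu and Titi \cite{LT}, for $f=g=0$, small Mach number and well-prepared data. The low Mach number limit was taken further in \cite{LTill,Mu,LL}. For data of arbitrary size there are global weak solutions \cite{LTweak,weak}, and global strong solutions in two dimensions \cite{HJMZ}. To our knowledge, the global strong solutions available in three dimensions all have a density close to an equilibrium profile. Thus they do not reach the strongly compressible regime.

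For incompressible fluids, fast rotation is a classical source of global regularity; see Babin, Mahalov and Nicolaenko \cite{BMN} and the book \cite{CDGG}. For viscous compressible fluids it has mostly been studied together with a vanishing Mach number \cite{FGN,BFP,FW}, which again forces the density towards equilibrium. The regime in which rotation dominates a pressure of order one was considered by Cheng and Tadmor \cite{ChT} for two-dimensional inviscid flows, where it prolongs the life span by a logarithmic factor. See also \cite{LiuT} for pressureless flows and \cite{GILT} for the inviscid primitive equations.

In this work we show that fast rotation alone gives global strong solutions of \eqref{CPE}, with no smallness of the data or of the Mach number.

\subsection{The fast rotation limit problem and main theorem}

Let $h(\rho)=\varepsilon^{-2}\int_1^\rho P'(y)\,dy/y$ be the enthalpy. The hydrostatic equation says that $H=h(\rho)+gz$ does not depend on $z$. Hence
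\[
\rho=\varrho(H,z):=h^{-1}(H-gz),\qquad H=H(x,t)\in I,
\]
where $I$ is the open interval of those $H$ for which $H-gz$ lies in the range of $h$ for all $z\in[0,1]$. The function $\varrho$ is smooth on $I\times[0,1]$, with $\varrho>0$ and $\varrho_H>0$. No other property of $\varrho$ will be used. Put
\[
M(H)=\int_0^1\varrho(H,z)\,dz,\qquad a=\varrho_H/M',\qquad b=\varrho/M' .
\]
For a horizontal vector field $\phi$ on $\Omega$, define
\begin{equation}\label{def-hw}
\begin{aligned}
\fh[\phi]&=-\frac1{M'(H)}\dv\int_0^1\rho\phi\,dz=-\int_0^1(a\,\phi\cdot\nabla H+b\dv\phi)\,dz,\\
w[\phi]&=-\frac1\rho\int_0^z\bigl(\varrho_H\fh[\phi]+\dv(\rho\phi)\bigr)\,dz',\\
\cC(\phi)&=\phi\cdot\nabla\phi+w[\phi]\dz\phi .
\end{aligned}
\end{equation}
Note that $w[\phi]$ vanishes at $z=0,1$. Integration of the continuity equation in $z$ shows that \eqref{CPE}, \eqref{BC} is equivalent to $w=w[v]$ and
\begin{equation}\label{sys}
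\begin{cases}
\dt H=\fh[v],\\
\dt v+fv^\perp+\nabla H=\rho^{-1}\cL v-\cC(v),\\
v|_{z=0}=0,\quad \dz v|_{z=1}=0 .
\end{cases}
\end{equation}

We write $|\cdot|_s$ for the norm of $H^s(\T^2)$ and $\|\cdot\|_s$ for that of $X^s=L^2(0,1;H^s(\T^2))$, and we set
\[
\cD_s=\|\nabla v\|_s^2+\|\dz v\|_s^2 .
\]
Fix \emph{any} compact interval $I_0\subset I$ and \emph{any} $A>0$. The initial data are assumed to satisfy
\begin{equation}\label{data}
H_{in}(\T^2)\subset I_0,\qquad |H_{in}|_5+\|v_{in}\|_5+\|\dz v_{in}\|_0\le A,\qquad v_{in}|_{z=0}=0 .
\end{equation}
Every smooth, positive, hydrostatic density and every smooth velocity vanishing on the ground are admissible for some $I_0$ and $A$. The equilibrium $H_e\in I_0$ is defined by requiring $M(H_e)$ to be the mean of $M(H_{in})$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{sys}, with $H$ taking values in $I$, such that
\begin{gather*}
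H\in C([0,T];H^5(\T^2)),\qquad v\in C([0,T];X^5\cap H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\\
\dt v\in L^2(0,T;L^2(\Omega)),\qquad \cD_5\in L^1(0,T).
\end{gather*}

Two limit equations appear as $f\to\infty$. The first governs the density in the slow time $\tau=t/f^{3/2}$:
\begin{equation}\label{slow}
\partial_\tau M(H^*)=\dv\bigl(\kappa(H^*)\nabla H^*\bigr),\quad \kappa(H)=\sqrt{\varrho(H,0)/2},\quad H^*|_{\tau=0}=H_{in}.
\end{equation}
For $g=0$ and $P=\rho^\gamma$ this is $\partial_\tau\rho=\mathrm{const}\cdot\Delta\rho^{\gamma-1/2}$. The second governs the amplitude of the inertial oscillations:
\begin{equation}\label{fast}
\begin{gathered}
\rho_{in}\dt U=\cL_0U:=(\mu+\tfrac\lambda2)\Delta U+\partial_{zz}U,\\
U|_{z=0}=0,\quad \dz U|_{z=1}=0,\quad U|_{t=0}=v_{in},
\end{gathered}
\end{equation}
where $\rho_{in}=\varrho(H_{in},z)$. The following statement about them is classical in nature.

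\begin{theorem}[Global regularity of the limit equations]\label{thm:limit}
Under \eqref{data}, problems \eqref{slow} and \eqref{fast} have unique global solutions, and $H^*$ takes values in $I_0$. There are $K,c>0$, depending only on $A$ and $I_0$, such that
\[
\sup_{\tau\ge0}\bigl(|H^*|_5+|\partial_\tau H^*|_3\bigr)+\sup_{t\ge0}\bigl(\|U\|_5+\|\dz U\|_0\bigr)+\int_0^\infty e^{ct}\|\dt U\|_0^2\,dt\le K .
\]
\end{theorem}

Here and below, the dependence of constants on $\varepsilon,g,\mu,\lambda,P$ is not mentioned. Our main result is the following.

\begin{theorem}[Global well-posedness and fast rotation limit]\label{thm:main}
For every $A>0$ and every compact interval $I_0\subset I$ there are $f_0,C,c>0$ with the following property. If $f\ge f_0$ and the data satisfy \eqref{data}, then \eqref{CPE}, \eqref{BC} has a unique global strong solution. It satisfies $C^{-1}\le\rho\le C$ and
\begin{gather}
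\sup_{t\ge0}\bigl(|H|_5^2+\|v\|_5^2+\|\dz v\|_0^2\bigr)+\int_0^\infty\cD_5\,dt\le C,\label{main1}\\
|H(t)-H_e|_0+\|v(t)\|_0\le C\exp\bigl(-ct/f^{3/2}\bigr),\label{main2}\\
\sup_{t\ge0}\Bigl(|H(t)-H^*(t/f^{3/2})|_0+\|v(t)-e^{-ift}U(t)\|_0\Bigr)\le Cf^{-1/8}.\label{main3}
\end{gather}
\end{theorem}

\begin{remark}
The ratio $\max\rho_{in}/\min\rho_{in}$ may be as large as one likes. By \eqref{main3} it stays almost unchanged for $t\ll f^{3/2}$, so these solutions remain far from equilibrium for a long time, and the time scale in \eqref{main2} is optimal. The exponent $1/8$ is not meant to be optimal. There is no restriction on $\lambda/\mu$, in contrast with \cite{LT}. Since only $\varrho>0$ and $\varrho_H>0$ are used, the conditions on $v$ at the two plates may be exchanged, which gives the configuration of \cite{HIRZ}.
\end{remark}

\begin{remark}
The threshold $f_0$ depends on the size of the data, as in \cite{BMN}. The theorem does not decide global regularity for a fixed $f$ and all data. It also does not cover the stress-free ground of \cite{LT}. There a formal computation replaces \eqref{slow} by a fourth-order equation, which has no maximum principle.
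\end{remark}

On bounded time intervals, Theorem \ref{thm:main} comes from averaging in the manner of Schochet \cite{S}. The difficulty is the long time. The density is not small, it obeys a transport equation, and it relaxes only at the rate $f^{-3/2}$ of the classical Ekman pumping \cite{CDGG}. Meanwhile the geostrophic wind $f^{-1}\nabla^\perp H$ stretches at the much larger rate $f^{-1}$. A standard energy estimate therefore loses a factor $\exp(Cf^{1/2})$.

We remove this loss by a cancellation. In the weighted energy at the highest order, the terms that are linear in $v$ form a functional which vanishes identically on the geostrophic wind. The momentum equation then turns these terms into a time derivative plus errors that are integrable in time. This step loses one derivative. We recover it by cutting the density at the frequency $f^{1/2}$ and using the viscous damping of its high frequencies, which is obtained from a cross term in the spirit of Matsumura and Nishida \cite{MN}. Only horizontal derivatives enter the high-order estimates, so no boundary layer expansion is needed.

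Section \ref{sec:pre} collects notation and product estimates. Section \ref{sec:apriori} contains the estimates that are uniform in $f$ and in time. Theorem \ref{thm:main} is deduced from them in section \ref{sec:proof}, and Theorem \ref{thm:limit} is proved in section \ref{sec:limit}.

\section{Preliminaries}\label{sec:pre}

Multi-indices are horizontal, and $F_\alpha=\partial^\alpha F$. For a function on $\Omega$, the norm $|F|_s$ is taken on each level $z=\mathrm{const}$. We use
\begin{gather*}
E_s=\|v\|_s^2+|H-H_e|_s^2,\qquad N_s=|\nabla H|_{s-1},\\
\mathsf A(v)=\mu\|\nabla v\|_0^2+\lambda\|\dv v\|_0^2+\|\dz v\|_0^2 .
\end{gather*}
Since $v|_{z=0}=0$,
\begin{equation}\label{poinc}
\|v\|_{s+1}^2+\sup_z|v|_s^2\lesssim\cD_s,\qquad \cD_j\lesssim\cD_0^{1-j/s}\cD_s^{j/s}\quad(0\le j\le s).
\end{equation}
We recall that $H^2(\T^2)\subset L^\infty$, and that for $|\alpha|=s\ge2$
\begin{equation}\label{moser}
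\begin{aligned}
|FG|_s&\lesssim|F|_2|G|_s+|F|_s|G|_2,\\
|[\partial^\alpha,F]G|_0&\lesssim|\nabla F|_2|G|_{s-1}+|\nabla F|_{s-1}|G|_2 .
\end{aligned}
\end{equation}
Moreover $|\nabla k(H,z)|_{s-1}\lesssim N_s$ for smooth $k$, if $H$ stays in a compact subset of $I$.

Fix a compact interval $I_1\subset I$ that contains $I_0$ in its interior.

\begin{lemma}\label{lem:prod}
Let $H$ take values in $I_1$, let $v$ satisfy the boundary conditions in \eqref{sys}, and let $|\alpha|=s\in\{4,5\}$. With constants that depend on a bound for $|H|_4$,
\begin{gather}
|\fh[\phi]|_{j-1}+\sup_z|w[\phi]|_{j-1}\lesssim
\begin{cases}\|\phi\|_j,&0\le j\le4,\\ \|\phi\|_5+N_5\|\phi\|_2,&j=5,\end{cases}\label{w-est}\\
\int_\Omega\rho v_\alpha\cdot\partial^\alpha(\rho^{-1}\cL v)\le-\mathsf A(v_\alpha)+C\cD_s^{1/2}\bigl(\cD_{s-1}^{1/2}+\cD_3^{1/2}N_s\bigr).\label{visc}
\end{gather}
With constants that also depend on a bound for $\|v\|_4$,
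\begin{equation}\label{conv}
\|\cC(v)\|_0\lesssim\cD_0^{1/2},\qquad \|\cC(v)\|_{s-1}\lesssim\cD_{s-1}^{1/2}+\cD_2^{1/2}E_s^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Both $\fh[\phi]$ and $w[\phi]$ are sums of terms $k\dv\int\rho\phi\,dz'$, where $k$ is a smooth function of $(H,z)$. Multiplication by such functions is bounded on $H^j$ for $-1\le j\le4$. This and \eqref{moser} give \eqref{w-est}.

The left-hand side of \eqref{visc} equals $-\mathsf A(v_\alpha)+\int\rho v_\alpha\cdot[\partial^\alpha,\rho^{-1}]\cL v$. By \eqref{moser},
\[
\|[\partial^\alpha,\rho^{-1}]\cL_hv\|_0\lesssim\cD_s^{1/2}+N_s\cD_3^{1/2},
\]
while $\|v_\alpha\|_0\lesssim\cD_{s-1}^{1/2}$. For the vertical part, write
\[
[\partial^\alpha,\rho^{-1}]\partial_{zz}v=\dz\bigl([\partial^\alpha,\rho^{-1}]\dz v\bigr)-[\partial^\alpha,\dz\rho^{-1}]\dz v
\]
and integrate by parts in $z$. There is no boundary term, and both commutators are $O(\cD_{s-1}^{1/2}+N_s\cD_2^{1/2})$ in $L^2$.

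For the first bound in \eqref{conv}, use
\[
\|\cC(v)\|_0\le\|v\|_{L^2_xL^\infty_z}\|\nabla v\|_{L^\infty_xL^2_z}+\|w\|_{L^\infty}\|\dz v\|_0 .
\]
For the second, apply \eqref{moser} on each level, take the supremum in $z$ of the transporting factors $v$ and $w$, and use \eqref{poinc} and \eqref{w-est}.
\end{proof}

\section{$f$-independent a priori estimate}\label{sec:apriori}

Let $K$ be the constant of Theorem \ref{thm:limit}. The aim of this section is the following.

\begin{proposition}\label{prop:apriori}
There are $L,f_1,C,c>0$, depending only on $A$ and $I_0$, with the following property. Let $f\ge f_1$, and let $(H,v)$ be a strong solution on $[0,T]$ with data as in \eqref{data}. Assume that on $[0,T]$
\begin{gather}
H\in I_1,\qquad |H|_4+\|v\|_4\le K+1,\label{B1}\\
\sup_{0\le t\le T}E_5+\int_0^T\cD_5\,dt\le2L.\label{B2}
\end{gather}
Then \eqref{B2} holds with $L$ in place of $2L$, the estimates \eqref{main1}--\eqref{main3} hold on $[0,T]$, and
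\begin{equation}\label{close4}
|H(t)-H^*(t/f^{3/2})|_4+\|v(t)-e^{-ift}U(t)\|_4\le Cf^{-1/40}.
\end{equation}
\end{proposition}

We assume \eqref{B1} and \eqref{B2} in the rest of the section, with $L$ still to be chosen. The symbols $\lesssim$ and $C$ refer to constants that are independent of $f$, $T$ and $L$. The constants $C_L$ may depend on $L$, but not on $f$ or $T$. We take $f$ large and write $\tau=t/f^{3/2}$. The energy identities below are valid for strong solutions, by the Lions--Magenes lemma for $v$ and the Friedrichs commutator lemma for $H$.

\subsection{Ekman pumping}

\begin{lemma}\label{lem:ekman}
There is $c_0>0$, independent of $f,T,L$, such that
\begin{gather}
\sup_{0\le t\le T}e^{4c_0\tau}E_0+\int_0^Te^{4c_0\tau}\cD_0\,dt\lesssim1,\label{decay}\\
\sup_{0\le t\le T}|M(H(t))-M(H^*(\tau))|_{-1}\lesssim f^{-1/4}.\label{weakclose}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the mass flux.} Put
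\[
\rho_b=\varrho(H,0),\qquad k=e^{i\pi/4}(f\rho_b)^{1/2},\qquad \eta=1-e^{-kz}.
\]
Then $|\eta|+|\partial_H\eta|\lesssim1$. Since $k^2=if\rho_b$, the boundary conditions give
\[
\int_0^1\eta\,\partial_{zz}v\,dz=-ke^{-k}v|_{z=1}-if\rho_b\int_0^1e^{-kz}v\,dz .
\]
Multiply the second equation of \eqref{sys} by $\rho\eta$, as complex numbers, and integrate in $z$. The result is
\begin{equation}\label{flux}
\int_0^1\rho v\,dz=\frac if\Bigl(\int_0^1\rho\eta\,dz\Bigr)\nabla H+\dt Z+\mathcal R,\qquad Z=\frac if\int_0^1\rho\eta v\,dz,
\end{equation}
where
\[
\mathcal R=\int_0^1(\rho-\rho_b)e^{-kz}v\,dz-\frac if\int_0^1\bigl(\eta\cL_hv+\dt(\rho\eta)v-\rho\eta\,\cC(v)\bigr)dz+\frac ifke^{-k}v|_{z=1}.
\]
We have $|\rho-\rho_b|\lesssim z$ and $|v|\le z^{1/2}\|\dz v\|_{L^2_z}$, so the first term of $\mathcal R$ is $O(f^{-5/4}\cD_0^{1/2})$ in $L^2$. The functions $\nabla H$ and $\dt H$ are bounded, by \eqref{B1} and \eqref{w-est}. With \eqref{conv} we obtain
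\begin{equation}\label{ZR}
|Z|_0\lesssim f^{-1}\|v\|_0,\qquad |\dv Z|_0+|\mathcal R|_{-1}\lesssim f^{-1}\cD_0^{1/2}.
\end{equation}

The integral $\int_0^1\rho\eta\,dz$ is a function of $H$ alone. Its real part contributes to \eqref{flux} a field of the form $F(H)\nabla^\perp H$, which is divergence free. Its imaginary part is $f^{-1/2}\kappa_f(H)$, where $\kappa_f=\kappa+O(f^{-1/2})$ on $I_1$, because $\int_0^1\rho e^{-kz}dz=\rho_b/k+O(f^{-1})$. Let $\Phi$ and $\Phi_f$ be the primitives of $\kappa$ and $\kappa_f$ that vanish at $H_e$. Then
\begin{equation}\label{slow-approx}
\dt\bigl(M(H)+\dv Z\bigr)=f^{-3/2}\Delta\Phi_f(H)-\dv\mathcal R .
\end{equation}

\emph{Step 2: an estimate in $H^{-1}$.} Let $G$ be either $H^*(\tau)$ or the constant $H_e$. In both cases $\dt M(G)=f^{-3/2}\Delta\Phi(G)$, and
\[
\sigma=M(H)-M(G)+\dv Z
\]
has mean zero. With $\psi=(-\Delta)^{-1}\sigma$, equation \eqref{slow-approx} gives
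\[
\frac12\frac d{dt}|\nabla\psi|_0^2+f^{-3/2}\int_{\T^2}\bigl(\Phi_f(H)-\Phi(G)\bigr)\sigma\,dx=\langle\mathcal R,\nabla\psi\rangle .
\]
The derivatives $M'$ and $\Phi'$ are bounded below on $I_1$. Also
\[
|\Phi_f(H)-\Phi(H)|\lesssim f^{-1/2}|H-H_e|,\qquad |\nabla\psi|_1\lesssim|H-G|_0+f^{-1}\cD_0^{1/2}.
\]
Young's inequality and \eqref{ZR} therefore yield
\begin{equation}\label{H-1}
\frac d{dt}|\nabla\psi|_0^2+cf^{-3/2}|H-G|_0^2\le Cf^{-1/2}\cD_0+Cf^{-5/2}|H-H_e|_0^2 .
\end{equation}

\emph{Step 3: conclusion.} The physical energy
\[
\mathcal E=\frac12\int_\Omega\rho|v|^2+\int_{\T^2}\int_{H_e}^{H}(y-H_e)M'(y)\,dy\,dx
\]
is comparable to $E_0$ and satisfies $\mathcal E'+\mathsf A(v)=0$. Take $G=H_e$ and add this identity to \eqref{H-1}. For large $f$ the right-hand side is absorbed. The sum $Y_0=\mathcal E+|\nabla\psi|_0^2$ is bounded by $C(\mathsf A(v)+|H-H_e|_0^2)$. Hence, for some $c_0>0$,
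\[
Y_0'+4c_0f^{-3/2}Y_0+\tfrac14\mathsf A(v)\le0,
\]
which proves \eqref{decay}. Now take $G=H^*$, for which $|\nabla\psi(0)|_0\lesssim f^{-1}$. Integrating \eqref{H-1} with the help of \eqref{decay}, we find $|\nabla\psi|_0^2\lesssim f^{-1/2}$. With \eqref{ZR} this is \eqref{weakclose}.
\end{proof}

\subsection{High frequencies of the density}

Let $S$ be the Fourier projection onto $|\xi|\le f^{1/2}$, and set
\[
\Theta(t)=f^{-1}|\nabla SH|_5+f^{-1/2}|(1-S)H|_5 .
\]

\begin{lemma}\label{lem:theta}
$\|\Theta\|_{L^2(0,T)}\le C_Lf^{-1/28}$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,1)$ with integral one, and let $v_\chi=\int_0^1\chi v\,dz$. Then
\[
\dt v_\chi+fv_\chi^\perp+\nabla H=G_\chi:=\int_0^1\chi\bigl(\rho^{-1}\cL v-\cC(v)\bigr)dz .
\]
One integration by parts in $z$ and \eqref{conv} show that $|G_\chi|_4\le C_L\cD_5^{1/2}$. Let $m$ be the Fourier multiplier $\min(1,|\xi|^2/f)$, and take the $H^4$ inner product of the equation with $m^2\nabla H$. We have
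\[
f|mv_\chi|_4\lesssim|v_\chi|_6\lesssim\cD_5^{1/2},\qquad |\langle v_\chi,m^2\nabla\dt H\rangle_{H^4}|\lesssim|v_\chi|_5|\dt H|_4\le C_L\cD_5 .
\]
It follows that
\[
\frac d{dt}\langle v_\chi,m^2\nabla H\rangle_{H^4}+\frac12|m\nabla H|_4^2\le C_L\cD_5,
\]
and so $\int_0^T|m\nabla H|_4^2\,dt\le C_L$ by \eqref{B2}.

For $1\le\Lambda\le f^{1/2}$, split the frequencies at $\Lambda$ and at $f^{1/2}$. This gives
\[
\Theta\lesssim f^{-1}\Lambda^6|H-H_e|_0+\Lambda^{-1}|m\nabla H|_4 .
\]
By \eqref{decay}, the $L^2(0,T)$ norm of $|H-H_e|_0$ is $O(f^{3/4})$. Choose $\Lambda=f^{1/28}$.
\end{proof}

\subsection{Horizontal derivatives}

The next lemma is the main step. Define
\[
\Gamma(t)=e^{c_0\tau}\cD_3+f^{-3/2}e^{-c_0\tau}.
\]

\begin{lemma}\label{lem:energy}
For $s=4,5$ and $0\le t\le T$,
\begin{equation}\label{energy}
E_s(t)+\int_0^t\cD_s\le C+C\int_0^t\bigl(\cD_{s-1}+\Gamma E_s\bigr)+C_Lf^{-1/28}.
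\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the energy identity.} Let $|\alpha|=s$. Apply $\partial^\alpha$ to the equation for $v$ and test with $\rho v_\alpha$. The Coriolis term drops out. In the convective term we move one derivative onto $\rho v_\alpha$. Since $\dt\rho$ is bounded, Lemma \ref{lem:prod} gives, for any $\delta>0$,
\begin{equation}\label{en-v}
\frac12\frac d{dt}\int_\Omega\rho|v_\alpha|^2+\mathsf A(v_\alpha)+\int_\Omega\rho v_\alpha\cdot\nabla H_\alpha\le\delta\cD_s+C_\delta\bigl(\cD_{s-1}+\cD_3E_s\bigr).
\end{equation}
Introduce the bilinear expression
\[
B_\alpha(\phi,\phi')=\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^\beta\phi\cdot\partial^{\alpha-\beta}\phi'.
\]
It is symmetric and invariant under rotation of both arguments, so $B_\alpha(\phi^\perp,\phi)=0$. Apply $\partial^\alpha$ to the equation for $H$, written in the second form in \eqref{def-hw}, and test with $M'H_\alpha$. Since $M'(a\,v_\alpha\cdot\nabla H+b\dv v_\alpha)=\dv(\rho v_\alpha)$, we find
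\begin{equation}\label{en-H}
\frac12\frac d{dt}\int_{\T^2}M'H_\alpha^2+\int_\Omega H_\alpha\dv(\rho v_\alpha)=\cN[v].
\end{equation}
Here, with $k_1=(\varrho_{HH}-M''a)/2$ and $k_2=(\varrho_H-M''b)/2$,
\begin{align*}
\cN[\phi]={}&\int_\Omega H_\alpha^2\,(k_1\,\phi\cdot\nabla H+k_2\dv\phi)\\
&-\int_\Omega M'H_\alpha\Bigl([\partial^\alpha,a](\phi\cdot\nabla H)+[\partial^\alpha,b]\dv\phi+aB_\alpha(\phi,\nabla H)\Bigr).
\end{align*}
The two coupling integrals cancel in the sum of \eqref{en-v} and \eqref{en-H}. It remains to estimate the time integral of $\cN[v]$.

\emph{Step 2: properties of $\cN$.} The only terms of $\cN[\phi]$ with $s$ derivatives on $\phi$ are those of $\cT[\phi;H_\alpha]$, where
\[
\cT[\phi;F]=-\sum_{j=1}^2\alpha_j\int_\Omega M'F\,\partial_jb\;\partial^{\alpha-e_j}\dv\phi .
\]
Write $\cN=\cN^\flat+\cT[\,\cdot\,;H_\alpha]$, and put $\cN^\ell=\cN^\flat+\cT[\,\cdot\,;SH_\alpha]$. We claim that
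\begin{align}
&\cN^\ell[\zeta(z)\nabla^\perp H]=0\quad\text{for every bounded }\zeta,\label{N1}\\
&|\cN^\ell[\phi]|\lesssim\int_0^1\bigl(N_s^2|\phi|_3+N_3N_s|\phi|_s\bigr)dz,\label{N2}\\
&|\cN^\ell[\phi]|\le C_Lf\,\Theta\,\|\phi\|_{s-1},\label{N3}\\
&|(\dt\cN^\ell)[\phi]|\le C_L\cD_s^{1/2}\|\phi\|_{s+1},\label{N4}\\
&|\cN[v]-\cN^\ell[v]|\le C_L\Theta\,\cD_s^{1/2}.\label{N5}
\end{align}
In \eqref{N4} the time derivative falls on the coefficients only.

Identity \eqref{N1} holds term by term, because $\phi\cdot\nabla H$, $\dv\phi$ and $B_\alpha(\phi,\nabla H)$ all vanish for $\phi=\zeta\nabla^\perp H$. The bound \eqref{N2} follows from \eqref{moser} and $N_3\lesssim1$, together with $B_\alpha(\phi,\nabla H)=[\partial^\alpha,\phi\,\cdot]\nabla H-\phi_\alpha\cdot\nabla H$.

For \eqref{N3}, expand $\cN^\flat[\phi]$ into integrals of products
\begin{equation}\label{monomial}
k(H,z)\,H_\alpha\,\partial^{\beta_0}\phi\prod_{l\ge1}\partial^{\beta_l}H,
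\end{equation}
where $|\beta_0|\le s-1$, $1\le|\beta_l|\le s$ for $l\ge1$, and $\sum_{l\ge0}|\beta_l|=s+1$. On each level, place $H_\alpha$ in $L^2$, $\partial^{\beta_0}\phi$ in $H^{s-1-|\beta_0|}$ and $\partial^{\beta_l}H$ in $H^{s-|\beta_l|}$. If one of the factors following $H_\alpha$ is only in $L^2$, then all the others are in $H^{s-2}\subset L^\infty$. Otherwise they are all in $H^1$, hence in every $L^p$ with $p<\infty$. In both cases their product is in $L^2$, so $|\cN^\flat[\phi]|\le C_LN_s\|\phi\|_{s-1}$. Since $M'\nabla b\in W^{1,\infty}$, one integration by parts gives $|\cT[\phi;SH_\alpha]|\le C_L|SH_\alpha|_1\|\phi\|_{s-1}$. As $N_s+|SH_\alpha|_1\lesssim f\Theta$, this proves \eqref{N3}. In the same way,
\[
|\cT[v;(1-S)H_\alpha]|\le C_L\|v\|_{s+1}|(1-S)H_\alpha|_{-1}\le C_L\cD_s^{1/2}\Theta,
\]
which is \eqref{N5}.

For \eqref{N4}, let $V=\int_0^1av\,dz$ and $D=\dt+V\cdot\nabla$. Then $DH=-\int_0^1b\dv v\,dz$. Commuting derivatives, we get
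\[
|D\partial^\beta H|_{s-|\beta|}\le C_L\|v\|_{s+1}\qquad(|\beta|\le s).
\]
Write \eqref{monomial} as $\Pi\,\partial^{\beta_0}\phi$. Then
\[
\int(\dt\Pi)\,\partial^{\beta_0}\phi=\int(D\Pi)\,\partial^{\beta_0}\phi+\int\Pi\dv(V\partial^{\beta_0}\phi).
\]
Each factor on the right lies in the same space as the corresponding factor of \eqref{monomial}, and the two integrals are at most $C_L\|v\|_{s+1}\|\phi\|_s$. For $\cT[\phi;SH_\alpha]$, we use that $\dt SH_\alpha$ in $H^{-1}$ and $\dt(M'\nabla b)$ in $L^\infty$ are bounded by $C_L|\dt H|_{s-1}\le C_L\|v\|_s$. This proves \eqref{N4}.

\emph{Step 3: removal of the geostrophic wind.} Let $\zeta(z)=\min(1,f^{1/2}z)$. By the momentum equation,
\[
v=(1-\zeta)v+\frac\zeta f\bigl(\dt v+\nabla H-\rho^{-1}\cL v+\cC(v)\bigr)^\perp .
\]
We insert this into $\cN^\ell$. The term with $\nabla H$ disappears by \eqref{N1}, and $\cN^\ell[v]=Q_1+Q_2+Q_3+Q_4$ with
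\begin{align*}
Q_1&=\cN^\ell[(1-\zeta)v],& Q_2&=-f^{-1}\cN^\ell[\zeta\rho^{-1}\partial_{zz}v^\perp],\\
Q_3&=f^{-1}\cN^\ell[\zeta\,\dt v^\perp],& Q_4&=f^{-1}\cN^\ell\bigl[\zeta\bigl(\cC(v)-\rho^{-1}\cL_hv\bigr)^\perp\bigr].
\end{align*}

By the no-slip condition, $\int_0^1(1-\zeta)|v|_j\,dz\lesssim f^{-3/4}\cD_j^{1/2}$. In $Q_2$ we integrate by parts in $z$. There is no boundary term, since $\zeta\dz v$ vanishes at $z=0,1$. The functional obtained by differentiating the coefficients of $\cN^\ell$ in $z$ also obeys \eqref{N2}. Moreover, $f^{-1}\|\zeta\|_{H^1(0,1)}\lesssim f^{-3/4}$ and $|k(H,z)\dz v|_s\lesssim|\dz v|_s+N_s|\dz v|_2$ for smooth $k$. Thus \eqref{N2} gives
\[
|Q_1|+|Q_2|\lesssim f^{-3/4}\bigl(\cD_3^{1/2}N_s^2+\cD_s^{1/2}N_3N_s\bigr).
\]
Now $f^{-3/4}\cD_3^{1/2}\le\Gamma$. By interpolation, \eqref{B1} and \eqref{decay}, we also have $N_3^2\lesssim E_0^{1/4}\lesssim e^{-c_0\tau}$. Therefore
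\begin{equation}\label{Q12}
|Q_1|+|Q_2|\le\delta\cD_s+C_\delta\Gamma E_s .
\end{equation}
The constant here does not depend on $L$. This matters, because \eqref{Q12} has no small factor.

Next,
\[
fQ_3=\frac d{dt}\cN^\ell[\zeta v^\perp]-(\dt\cN^\ell)[\zeta v^\perp],
\]
so \eqref{N2}, \eqref{N4} and \eqref{B2} give $|\int_0^tQ_3|\le C_Lf^{-1}$. By \eqref{N3} and \eqref{conv}, $|Q_4|\le C_L\Theta\cD_s^{1/2}$. By Lemma \ref{lem:theta}, the time integrals of $|Q_4|$ and of \eqref{N5} are at most $C_Lf^{-1/28}$.

Finally, add \eqref{en-v} and \eqref{en-H}, sum over $|\alpha|=s$, and integrate in time. The terms of order zero are controlled by \eqref{decay}. Taking $\delta$ small gives \eqref{energy}.
\end{proof}

\subsection{Inertial oscillations}

\begin{lemma}\label{lem:fast}
On $[0,T]$ we have $\|\dz v\|_0\le C_L$ and
\[
|H(t)-H^*(\tau)|_2+\|v(t)-e^{-ift}U(t)\|_0\le C_Lf^{-1/8}.
\]
\end{lemma}

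\begin{proof}
Interpolation between \eqref{weakclose} and the $H^5$ bounds gives $|M(H)-M(H^*)|_2\le C_Lf^{-1/8}$. The same bound follows for $H-H^*$. By Theorem \ref{thm:limit} we then have
\begin{equation}\label{frozen}
\|\rho(t)-\rho_{in}\|_{L^\infty}\le C_L\bigl(f^{-1/8}+tf^{-3/2}\bigr).
\end{equation}

Let $W=e^{ift}v$. It solves
\begin{equation}\label{W}
\begin{gathered}
\rho\dt W=\cL_0W+e^{ift}\mathfrak F[e^{-ift}W],\\
\mathfrak F[\phi]=\lambda\bigl(\nabla\dv-\tfrac12\Delta\bigr)\phi-\rho\nabla H-\rho\,\cC(\phi).
\end{gathered}
\end{equation}
By Lemma \ref{lem:prod}, $\|\mathfrak F[e^{-i\theta}W]\|_0\le C_L(1+\cD_0^{1/2})$ for all real $\theta$. Let $\mathsf A_0$ be the quadratic form of $-\cL_0$, so that $\mathsf A_0(W)$ is comparable to $\cD_0$. Testing \eqref{W} with $\dt W$ gives
\[
\frac d{dt}\mathsf A_0(W)+\mathsf A_0(W)+c\|\dt W\|_0^2\le C_L(1+\cD_0).
\]
Since $\cD_0$ is integrable, it follows that
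\begin{equation}\label{Wt}
\|\dz v\|_0\le C_L,\qquad \int_{[t,t+1]\cap[0,T]}\|\dt W\|_0^2\le C_L\quad\text{for all }t .
\end{equation}

The difference $Y=W-U$ vanishes at $t=0$ and satisfies
\begin{equation}\label{Y}
\frac12\frac d{dt}\int_\Omega\rho|Y|^2+\mathsf A_0(Y)=q(ft,t)-\int_\Omega(\rho-\rho_{in})\dt U\cdot Y,
\end{equation}
where
\[
q(\theta,t)=\int_\Omega\tfrac12\varrho_H\,\fh[e^{-i\theta}W]\,|Y|^2+\bigl(e^{i\theta}\mathfrak F[e^{-i\theta}W]\bigr)\cdot Y .
\]
This is a trigonometric polynomial in $\theta$ of bounded degree, and its mean is zero. Indeed, the operator $\nabla\dv-\frac12\Delta$ is antilinear over $\mathbb C$, so its contribution has the frequencies $\pm2$. All the other terms change sign under $\theta\mapsto\theta+\pi$.

By \eqref{B2}, \eqref{Wt} and Theorem \ref{thm:limit}, both $W$ and $Y$ are bounded in $X^5\cap H^1(\Omega)$. Hence $|q|\le C_L$. We claim that, for fixed $\theta$,
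\begin{equation}\label{qt}
|\dt q|\le C_L\bigl(1+\|\dt W\|_0+\|\dt U\|_0\bigr)\bigl(1+\cD_5^{1/2}\bigr).
\end{equation}
This is immediate when $\dt$ falls on $Y$, or on $H$, for which $|\dt H|_4\le C_L$. When it falls on $W$, write $\phi=e^{-i\theta}W$ and argue as follows.
\begin{itemize}
\item Horizontal derivatives of $\dt\phi$ are moved to the other factors, using $\sup_z|\phi|_5\lesssim\cD_5^{1/2}$.
\item The terms $\fh[\dt\phi]$ and $w[\dt\phi]$ are $O(\|\dt W\|_0)$ in $L^\infty_zH^{-1}_x$ by \eqref{w-est}. They are paired with $|Y|^2$ and $\dz\phi\cdot Y$, which are $O(1+\cD_5^{1/2})$ in $L^1_zH^1_x$.
\item In $\int\rho w[\phi]\,\dz\dt\phi\cdot Y$ we integrate by parts in $z$. Here $w[\phi]$ is bounded and vanishes at $z=0,1$, and $\|\dz(\rho w[\phi])\|_{L^\infty}\le C_L\cD_5^{1/2}$.
\end{itemize}
This proves \eqref{qt}, whose right-hand side has uniformly bounded integrals over time intervals of length one.

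Let $q^\sharp$ be the primitive of $q$ in $\theta$ with mean zero. It obeys the same bounds, and
\[
q(ft,t)=f^{-1}\Bigl(\frac d{dt}\,q^\sharp(ft,t)-(\dt q^\sharp)(ft,t)\Bigr).
\]
Consequently $|\int_0^te^{-c(t-t')}q(ft',t')\,dt'|\le C_Lf^{-1}$ for any fixed $c>0$, uniformly in $t$. In \eqref{Y} we now use Poincar\'e's inequality and \eqref{frozen}, and integrate. This gives
\[
\|Y(t)\|_0^2\le C_Lf^{-1}+C_L\int_0^\infty\bigl(f^{-1/4}+t^2f^{-3}\bigr)\|\dt U\|_0^2\,dt\le C_Lf^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}

Suppose that $f$ is so large that the last term of \eqref{energy} is at most one. By \eqref{poinc}, H\"older's inequality and \eqref{decay},
\[
\int_0^T\Gamma\lesssim1+\Bigl(\int_0^Te^{4c_0\tau}\cD_0\Bigr)^{1/4}\Bigl(\int_0^T\cD_4\Bigr)^{3/4}\lesssim1+\Bigl(\int_0^T\cD_4\Bigr)^{3/4}.
\]
Take $s=4$ in \eqref{energy}. Since $E_4\lesssim1$ by \eqref{B1} and $\cD_3\le\Gamma$, we get $\int_0^T\cD_4\lesssim1+(\int_0^T\cD_4)^{3/4}$. Hence
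\[
\int_0^T(\cD_4+\Gamma)\,dt\lesssim1 .
\]
Now take $s=5$ in \eqref{energy} and apply Gr\"onwall's inequality. This gives
\[
\sup_{0\le t\le T}E_5+\int_0^T\cD_5\,dt\le C_*,
\]
where $C_*$ is independent of $f$, $T$ and $L$. We may assume that $C_*\ge E_5(0)$ for all data satisfying \eqref{data}. We choose $L=C_*$, and then $f_1$ large in terms of $L$.

From now on the constants $C_L$ depend only on $A$ and $I_0$. Lemmas \ref{lem:ekman} and \ref{lem:fast} give \eqref{main1}--\eqref{main3} on $[0,T]$. Interpolation between \eqref{main3} and the bounds of order five gives \eqref{close4}. \qed

\section{Fast rotation limit}\label{sec:proof}

We need local existence in the class used above.

\begin{proposition}\label{prop:local}
For data satisfying \eqref{data}, system \eqref{sys} has a unique strong solution on a time interval whose length depends only on $A$ and $I_0$.
\end{proposition}

\begin{proof}
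We use the Galerkin method with the bases $e^{i\xi\cdot x}$ for $H$ and $e^{i\xi\cdot x}\sin((j+\frac12)\pi z)$ for $v$. The $L^2$ projections commute with $\partial^\alpha$, and the Galerkin spaces are invariant under $\partial_{zz}$. Let
\[
y=|H|_5^2+\|v\|_5^2+\|\dz v\|_0^2,
\]
and let $F$ denote increasing functions that depend only on $I_1$. The following estimates hold as long as $H\in I_1$.

The equation for $H$ has the transport form $\dt H+V\cdot\nabla H=-\int_0^1b\dv v\,dz$. By \eqref{moser}, $\frac d{dt}|H|_5^2\le F(y)(1+\cD_5^{1/2})$. Test the equation for $v$ with $v$ in $X^5$ and with $-\partial_{zz}v$ in $L^2$. The Coriolis term drops out both times. We use Lemma \ref{lem:prod}; omitting the weight $\rho$ in \eqref{visc} only replaces $\mathsf A(v_\alpha)$ by its version with weight $\rho^{-1}$ and adds a term $O(\|v\|_5\cD_5^{1/2})$. After Young's inequality,
\[
y'+c\bigl(\cD_5+\|\partial_{zz}v\|_0^2\bigr)\le F(y)(1+\cD_4).
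\]
By \eqref{poinc} and $\cD_0\lesssim y$, the term $\cD_4$ can be absorbed at the cost of enlarging $F$. Also $\|\dt H\|_{L^\infty}\le F(y)$. Thus, on a uniform time interval, $y$ stays bounded and $H$ stays in $I_1$.

The equation then bounds $\dt v$ in $L^2_tL^2$, and the Aubin--Lions lemma gives a solution. Its continuity in time follows from the Lions--Magenes lemma for $v$ and from the transport equation for $H$.

Let $(\delta H,\delta v)$ be the difference of two strong solutions. The difference of the vertical velocities is $O(\|\delta v\|_0+|\delta H|_0)$ in $L^\infty_zH^{-1}_x$. It is paired with $\dz v\cdot\delta v$, whose norm in $L^1_zH^1_x$ is $O(\cD_5^{1/2}\|\delta v\|_1)$. In the term containing $\delta(\rho^{-1})\partial_{zz}v$ we integrate by parts in $z$. The remaining terms are estimated directly, and all derivatives of $\delta v$ are absorbed by the viscosity. We obtain
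\[
\frac d{dt}\bigl(|\delta H|_0^2+\|\delta v\|_0^2\bigr)\le C(1+\cD_5)\bigl(|\delta H|_0^2+\|\delta v\|_0^2\bigr),
\]
where $\cD_5$ is summed over the two solutions. Uniqueness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $[0,T_{\max})$ be the maximal interval of existence. Choose $f_0\ge f_1$ so large that the right-hand side of \eqref{close4} is less than $1/2$, and that \eqref{close4} forces
\[
\|H-H^*\|_{L^\infty}\le\tfrac12\operatorname{dist}(I_0,\partial I_1).
\]
Let $f\ge f_0$. Conditions \eqref{B1} and \eqref{B2} hold strictly at $t=0$. Suppose that they hold on $[0,T]$ with $T<T_{\max}$. By Proposition \ref{prop:apriori} and Theorem \ref{thm:limit}, $H$ then stays in the interior of $I_1$, we have $|H|_4+\|v\|_4\le K+\frac12$, and \eqref{B2} holds with $L$ in place of $2L$. By continuity, both conditions hold on all of $[0,T_{\max})$, and so do \eqref{main1}--\eqref{main3}.

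In particular, the solution satisfies \eqref{data} at every time, with $I_1$ in place of $I_0$ and with a fixed constant in place of $A$. Proposition \ref{prop:local} shows that $T_{\max}=\infty$. The bounds on $\rho$ follow from $H\in I_1$.
\end{proof}

\section{Global regularity estimates for the limit equations}\label{sec:limit}

We prove Theorem \ref{thm:limit}.

\subsection*{The slow equation}

In terms of $r=M(H^*)$, equation \eqref{slow} reads
\[
\partial_\tau r=\dv(d(r)\nabla r),\qquad d=(\kappa/M')\circ M^{-1}.
\]
The function $d$ is smooth and positive on $M(I_0)$. By the maximum principle, $r$ takes values in $M(I_0)$, so the equation is uniformly parabolic. The data are bounded in $H^5(\T^2)\subset C^3(\T^2)$. The classical theory of such equations \cite[Chapter V]{LSU} gives a unique global classical solution, with $\nabla r$ uniformly bounded for $\tau\ge0$ and all derivatives uniformly bounded for $\tau\ge1$. On $[0,1]$, the $H^5$ energy estimate gives
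\[
\frac d{d\tau}|r|_5^2+c|\nabla r|_5^2\le C\bigl(1+\|\nabla r\|_{L^\infty}^2\bigr)|r|_5^2 .
\]
Hence $|H^*|_5$ is uniformly bounded, and by the equation so is $|\partial_\tau H^*|_3$.

\subsection*{The amplitude equation}

Problem \eqref{fast} is linear and parabolic, and it is solved by the Galerkin method. Let $\cD_s$ now be formed with $U$. Testing with $U$ bounds $\sup_t\|U\|_0^2+\int_0^\infty\cD_0$. Apply \eqref{visc} with $H=H_{in}$ and with $\cL_0$ in place of $\cL$; its constant depends only on $A$ and $I_0$. With \eqref{poinc} we get
\[
\frac d{dt}\sum_{|\alpha|=5}\int_\Omega\rho_{in}|U_\alpha|^2+c\cD_5\le C\cD_4\le\frac c2\cD_5+C\cD_0 .
\]
So $\|U\|_5$ is uniformly bounded. Finally, testing with $\dt U$ gives
\[
\frac12\frac d{dt}\mathsf A_0(U)+\int_\Omega\rho_{in}|\dt U|^2=0 .
\]
Also $\mathsf A_0(U)=-\int\rho_{in}\dt U\cdot U$, which with Poincar\'e's inequality gives $\mathsf A_0(U)\lesssim\|\dt U\|_0^2$. Thus, for some $c>0$,
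\[
\frac d{dt}\bigl(e^{ct}\mathsf A_0(U)\bigr)+ce^{ct}\|\dt U\|_0^2\le0 .
\]
This gives the remaining bounds and completes the proof of Theorem \ref{thm:limit}. \qed

\end{document}
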